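# FROM SYNCHRONY TO INFINITELY MANY ATTRACTORS IN A DISCRETE LOGISTIC MODEL OF TWO COMPETING SPECIES

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cubic competition map of López-Ruiz and Fournier-Prunaret and prove that its complexity has the sharp threshold λ = 1. For λ ≤ 1, every orbit in the open unit square converges to a fixed point or to a synchronous cycle of period two. For every λ > 1, the open square contains a horseshoe. Parameters with infinitely many attracting cycles, and parameter sets of positive measure with strange attractors, accumulate at λ = 1. These attractors occur in a range where only one attractor had been reported. The proofs use no computer assistance.

# 1. HOW MANY OUTCOMES CAN COMPETITION HAVE?

Competition need not end in exclusion or in equilibrium. It can also sustain oscillations, and the final regime can depend on the initial populations. A basic question for any model is where this complexity begins.

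López-Ruiz and Fournier-Prunaret [1] proposed a model in which each of two logistic populations lowers the growth rate of the other. From local analysis and simulation, they reported a stable equilibrium for 0.25 < λ < 0.9811, a single attracting two-cycle for 0.9811 < λ < 1.1743, and multistability only for 1.1924 < λ < 1.1948. Further numerical basins appear in [2]. Chaos has been proved for a different pair of coupled logistic maps [3]. For the model of [1], we know of no earlier proof of global convergence, of chaos with both species present, or of multistability.

Our tools have a long history. Orbits that return exactly to a repeller generate chaos [4], and their bifurcations are studied in [5]. Homoclinic tangencies of area-contracting saddles generate infinitely many sinks and strange attractors [6–9]. Blenders, introduced by Bonatti and Díaz [10], arise near cycles joining periodic orbits of different unstable dimensions [11, 12]. Section 4.6 adapts the arithmetic construction of Li and Turaev [12]. Those results assume a cycle or a tangency to start with, and their unfoldings use general perturbations or several parameters. Here everything has to be produced with the single parameter of the model.

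In this work we determine the global dynamics for λ ≤ 1, and we show that chaos and unbounded multistability begin immediately afterwards.

# 2. THE MODEL AND ITS THRESHOLD

## 2.1 The Competition Map

The model is

$$T(x,y)=(x',y')=\big(\lambda(4-3y)x(1-x),\ \lambda(4-3x)y(1-y)\big),\qquad\lambda>0.\tag{1}$$

We write $\Sigma=(0,1)^2$, $O=(0,0)$, $\varepsilon=\lambda-1$ and $\sigma(x,y)=(y,x)$. The map commutes with $\sigma$ and preserves the axes. On the diagonal it reduces to $f(x)=\lambda x(1-x)(4-3x)$.

For $\lambda>1/4$ there is a fixed point $p_4=(p,p)\in\Sigma$, given by $\lambda(1-p)(4-3p)=1$. The multiplier

$$f'(p)=1-\frac{p}{1-p}-\frac{3p}{4-3p}$$

decreases with $\lambda$. It equals $-1$ when $12p^2-21p+8=0$, that is, at

$$\lambda_*=\frac{7\sqrt{57}-45}{8}=0.9811\ldots$$

## 2.2 The Main Result

A *strange attractor* is a compact invariant set whose basin has interior points and which has a dense orbit with a positive Lyapunov exponent. For $\varepsilon>0$, let $\mathcal C$ be the pair of thin cones $0\le\min(x,y)\le40\varepsilon\max(x,y)$.

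**Theorem.**

(i) *For $0<\lambda\le1/4$, every orbit in $\Sigma$ converges to $O$.*

(ii) *For $1/4<\lambda\le\lambda_*$, every orbit in $\Sigma$ converges to $p_4$.*

(iii) *For $\lambda_*<\lambda\le1$, there is exactly one two-cycle in $\Sigma$, and it lies on the diagonal. Every orbit in $\Sigma$ converges to it or to $p_4$, and almost every orbit converges to it.*

(iv) *For $1<\lambda\le1+1/400$, an orbit that stays in $\Sigma$ either converges to $p_4$ or to the diagonal two-cycle, or lies in $\mathcal C$ from its first iterate on.*

(v) *For every $\lambda>1$, there is a compact invariant subset of $\Sigma$ with positive topological entropy.*

(vi) *Every interval $(1,1+\varepsilon_0)$ contains a subinterval in which, for a residual set of $\lambda$, the map has infinitely many attracting cycles in $\Sigma$. It also contains a set of positive Lebesgue measure of $\lambda$ for which the map has a strange attractor in $\Sigma$.*

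Parts (i)–(iv) are proved in Section 3, and parts (v)–(vi) in Section 4.

# 3. ATTRACTORS: THE SYNCHRONOUS REGIME

## 3.1 A Lyapunov Function

Let

$$\Omega=\{x,y>0:\ 4x+y<4,\ x+4y<4,\ x+y<7/5\},\qquad R=\frac{(x-y)^2}{xy}.$$

**Lemma 1.** *For every $\lambda$, we have $R\circ T<R$ at the points of $\Omega$ off the diagonal.*

*Proof.* Put $q=(1-x)(1-y)$ and $K=4q-xy$. Then $x'-y'=\lambda K(x-y)$ and $x'y'=\lambda^2(4+3K)q\,xy$. So we need $K^2<(4+3K)q$.

If $K\ge0$, this follows from $K<4q$ and $K<(4+3K)/4$.

If $K<0$, assume $y\le x$. Since $y<7/10$ and $1-x>y/4$,

$$\frac{xy}{q}<\frac{4(7/5-y)}{1-y}<\frac{28}{3}.$$

Hence $|K|<16q/3$ and $|K|<4xy/7<0.28$. This gives $K^2<1.5q<(4+3K)q$. ∎

Define $\mathcal T=\Omega$ for $\lambda\le1$, and $\mathcal T=\Omega\setminus\mathcal C$ for $\lambda>1$.

**Lemma 2.** *Let $\lambda\le1+1/400$. Then $T(\mathcal T)\subset\mathcal T$. Moreover $T(\Sigma)\subset\mathcal T$ if $\lambda\le1$, and $T(\overline\Sigma)\subset\mathcal T\cup\mathcal C$ if $\lambda>1$.*

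*Proof.* For fixed $x+y$, the sum $x'+y'$ increases with $xy$. Thus $x'+y'\le2\max f<1.35\lambda<7/5$ on $\Sigma$.

With $x=1/2+u$, we have

$$4x'\le\lambda(4-3y-4u^2),\qquad y'\le\lambda\big(\tfrac52y+3|u|y(1-y)\big).$$

Since $3|u|y(1-y)\le3u^2+\frac34y^2(1-y)^2\le3u^2+y/9$,

$$4x'+y'\le\lambda(4-u^2-y/3).$$

So a point of $\Sigma$ is mapped into $\Omega$, unless $\varepsilon>0$ and the point or its mirror image satisfies $u^2<4\varepsilon$, $y<12\varepsilon$. In that box, $y/x<30\varepsilon$ and

$$\frac{y'}{x'}<\frac{2.8\cdot12\,\varepsilon}{3.91\cdot0.24}<40\varepsilon .$$

The box and its image therefore lie in $\mathcal C$. The boundary of $\Sigma$ is mapped into the axes. Finally, by Lemma 1 the ratio $\min(x,y)/\max(x,y)$ does not decrease on $\Omega$. ∎

## 3.2 The Fixed Point and the Period Two Cycle

Part (i) follows from $x'\le x(1-x)$ and $y'\le y(1-y)$.

Let $1/4<\lambda\le1+1/400$, and take an orbit in $\mathcal T$. It stays in a closed cone whose intersection with $\overline\Omega$ lies in $\Sigma\cup\{O\}$. Both coordinates grow near $O$, so the orbit stays away from $O$. Its limit set $\omega$ is therefore compact in $\Sigma$, and $\omega=T(\omega)\subset\Omega$. The function $R$ is constant on $\omega$, so Lemma 1 places $\omega$ on the diagonal.

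The map $f$ has its maximum at $x_c=(7-\sqrt{13})/9$. If $f(x_c)\le x_c$, then $\omega\subset(0,x_c]$, where $f$ is increasing, and $\omega=\{p\}$.

Otherwise put $J=[x_c,f(x_c)]$. As a function of $b=f(x_c)\in(x_c,0.68)$, the number $f^2(x_c)$ is a fixed multiple of $b^2(1-b)(4-3b)$. This function is log-concave. It equals $x_c$ at $b=x_c$ and exceeds $0.42>x_c$ at $b=0.68$. Hence $f(J)\subset J$. Since $f(x)>x$ on $(0,x_c]$, considering the minimum of $\omega=f(\omega)$ shows that $\omega\subset J$.

Limit sets are internally chain transitive [13]. On $J$ the map $f^2$ is increasing, so its chain recurrent points are its finitely many fixed points. Thus $\omega$ is a fixed point or a two-cycle.

The roots of $f'$ are real and simple, so $f$ has negative Schwarzian derivative. Consequently $(f^2)'$ has no positive local minimum [14]. By the mean value theorem, there is at most one two-cycle, and its existence forces $|f'(p)|>1$. Conversely, $|f'(p)|>1$ and $f(J)\subset J$ give a two-cycle.

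For $\lambda>\lambda_*$ the point $p_4$ is a saddle. Its stable set is null, because $\det DT$ is a nonzero polynomial. With Lemma 2, this proves (ii)–(iv).

# 4. CHAOS AND MULTISTABILITY NEAR THE AXES

## 4.1 Definitions and General Properties

**Positivity.** If both coordinates of $z$ are below $4/3$ and both coordinates of $Tz$ are positive, then $z\in\Sigma$. All orbit segments below stay near $\overline\Sigma$. We may therefore allow small negative coordinates during the construction: a segment that ends in the open positive quadrant lies in $\Sigma$ before its last point.

**Linear coordinates.** We have $DT(O)=a\,\mathrm{Id}$ with $a=4\lambda$. The Poincaré function $\Phi(Z)=\lim T^n(a^{-n}Z)$ is analytic in $(Z,\lambda)$, preserves the axes, and satisfies $T\Phi(Z)=\Phi(aZ)$. At $\lambda=1$,

$$\Phi(X,0)=(\sin^2\sqrt X,0).$$

For $\lambda$ near 1, $\Phi$ is a diffeomorphism on a thin neighbourhood of the segments $[0,2]$ of the two axes. We call the resulting coordinates *linear*. In them $T$ is multiplication by $a$.

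The fixed point $P=(1-1/a,0)$ has multipliers $-\alpha=2-4\lambda$ and $\beta=\lambda+3/4$. Near $\lambda=1$ they satisfy $1<\beta<\alpha<\beta^2$. So $P$ also has analytic linearizing coordinates $(\xi,\eta)$, with the axis given by $\eta=0$. At $\lambda=1$, the linear coordinates of $P$ are $(X_P,0)$ with $X_P=\pi^2/9$.

**Hits.** An orbit segment is *regular* if $\det DT\ne0$ along it. An analytic family of arcs $\gamma_\lambda(t)$ *hits $O$ at $\lambda_0$ with direction $v$* if, for some $j$ and $t_0$:

- the orbit of $\gamma_{\lambda_0}(t_0)$ is regular and reaches $O$ at time $j$;
- the map $\Xi(t,\lambda)=T^j\gamma_\lambda(t)$ is a local diffeomorphism at $(t_0,\lambda_0)$;
- $\partial_t\Xi(t_0,\lambda_0)$ has direction $v$.

For an unstable manifold we also require the backward orbit to be regular. Inserting $\sigma$ in an orbit does not affect whether there is a hit.

A hit can be magnified. In linear coordinates, with $a_0=4\lambda_0$,

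$$a^n\,\Xi\big(t_0+a_0^{-n}\tilde t,\ \lambda_0+a_0^{-n}\tilde\lambda\big)\longrightarrow D\Xi\cdot(\tilde t,\tilde\lambda)\tag{2}$$

with all derivatives, on compact sets. The iterated arcs thus approach the lines of direction $v$, which sweep the plane as $\tilde\lambda$ varies.

We shall use the following known result.

**Tangency theorem** (Newhouse [6], Robinson [7], Mora and Viana [9]; see also [8]). *Let a smooth one-parameter family of surface diffeomorphisms generically unfold a quadratic homoclinic tangency of a periodic saddle. Assume that the product of its multipliers has modulus below one, and that they have no resonances up to a sufficiently high finite order. Then, arbitrarily near the tangency parameter, there are intervals with residual subsets giving infinitely many sinks, and sets of positive measure giving strange attractors.*

The theorem is local. It involves only an arbitrarily small neighbourhood of the closure of the tangency orbit.

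## 4.2 Horseshoes for Every λ > 1

Let $Z_\pm=(1/2\pm u_0,0)$, with $u_0=\frac12\sqrt{\varepsilon/\lambda}$. These points are mapped regularly to $(1,0)$ and then to $O$. They also have regular backward orbits on the axis that tend to $O$.

Take small discs $B_\pm$ around them. For large $n$, the corresponding inverse branches of $\sigma T^{n+2}$ contract each disc into each disc, with disjoint images. Their limit set carries the full shift on two symbols.

Because of the exchange $\sigma$, these branches map $\{y\ge0\}$ into $\{y>0\}$. By positivity, the limit set and its orbit lie in $\Sigma$. Since $(\sigma T^{n+2})^2=T^{2n+4}$, part (v) follows.

From now on $\varepsilon>0$ is small.

## 4.3 The Fold and the Choice of Directions

Near $(1/2,0)$, let $G=(G_1,G_2)$ be $\sigma T^2$, with values in linear coordinates. From (1),

$$G_1=y\,(\tfrac52+\cdots),\qquad G_2=(4+\cdots)\big[\lambda\big(\tfrac34y+(4-3y)u^2\big)-\varepsilon\big],$$

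where the dots vanish at $u=y=\varepsilon=0$. Put $h=G_1$. The Morse lemma with parameters gives analytic coordinates $(s,h)$, with $s=4u+O(u^2+|y|+|\varepsilon|)$, in which

$$G(s,h)=\big(h,\ s^2+\chi(h,\varepsilon)\big),\qquad\chi=\tfrac65h-4\varepsilon+O(h^2+\varepsilon^2).\tag{3}$$

The axis is $h=0$ and the critical curve is $s=0$.

We describe non-horizontal directions by $w=dx/dy$. Along the $x$-axis, $DT$ acts on $w$ by affine maps.

**Lemma 3.** *At $\lambda=1$, the derivative $D\Phi(\pi^2/16,0)$ sends $w=6/5$ to a positive value, and $D\Phi(X_P,0)$ sends $w=5/6$ to a positive value.*

*Proof.* One step at $(x,0)$ decreases $w$ by $x(5w+3-3x)/(4-3x)$. The action of $D\Phi(X,0)$ is the composition of these steps at the points $x_j=\sin^2(2^{-j}\sqrt X)$, $j\ge1$. They satisfy $x_j\le1/4$ and $\sum x_j\le X/3$. Starting from $w_0$, the total decrease is at most $4(5w_0+3)X/39$. In the two cases this is below $0.57<6/5$ and $0.81<5/6$. ∎

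**Lemma 4.** *Suppose a family hits $O$ at $\lambda_0$, with $\lambda_0-1>0$ small. Given a nonempty open set of directions, the family hits $O$ with a direction in that set at parameters $\lambda\ne\lambda_0$ arbitrarily near $\lambda_0$.*

*Proof.* By symmetry, assume that the initial direction is not horizontal. Let $Z\neq O$ be a regular preimage of $O$ on the $x$-axis, in the linear chart. By (2), an iterate of the arc crosses $Z$ with nonzero relative speed at a nearby parameter $\lambda\ne\lambda_0$. This is a new hit. Its direction is arbitrarily close to the image of the old one under the affine map $A_Z$ induced by the orbit from $Z$ to $O$. The operation can be repeated, so it suffices to show that every orbit of the semigroup generated by the $A_Z$ is dense in $\mathbb R$.

Let $W$ be the affine action of $D\Phi(\pi^2/16,0)$ at $\lambda=1$. Differentiating $T^2$ at $Z_\pm$ gives

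$$A_{Z_\pm}(w)=\frac{\pm32u_0\,(W(w)+O(u_0))+3/\lambda}{5/2\mp3u_0}=\frac65\pm u_0\Big(\frac{64}5W(w)+\frac{36}{25}\Big)+O(u_0^2).$$

These are contractions with slopes of opposite signs. Their fixed points differ, since $W(6/5)>0$. Preimages of $Z_+$ that stay near $P$ for a long time give expansions, since $\alpha>\beta$.

After squaring and changing the affine coordinate, the semigroup thus contains $w\mapsto p_1w$ and $w\mapsto p_2w+1$, with $0<p_1<1<p_2$. We now use a standard argument (compare [15]). Every orbit closure contains $0$, and hence every finite sum $\sum_{j=0}^{N}p_2^jp_1^{m_j}$ with $0\le m_0\le m_1\le\cdots$. Given $0<\delta<1$, choose each $m_j$ minimal with $p_2^jp_1^{m_j}\le\delta$. All terms then lie in $(p_1\delta,\delta]$, so the partial sums are $\delta$-dense in $[0,\infty)$.

The closure therefore contains $[0,\infty)$. Applying a map of negative slope and then powers of $w\mapsto p_1w$ shows that it also contains $(-\infty,0]$. ∎

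## 4.4 Saddles Born at the Fold

We use the familiar rescaling to the quadratic family [8] twice, in the following form.

**Lemma 5.** *Let real analytic maps $(t,\zeta)\mapsto(\bar t,\bar\zeta)$, depending on $m$, be given implicitly by $\bar t=p_n(t,\bar\zeta,m)$ and $\zeta=q_n(t,\bar\zeta,m)$. Suppose that, locally uniformly on $\mathbb C^3$,*

$$p_n\to t^2+m+2\kappa t\bar\zeta+\Pi(\bar\zeta),\qquad q_n\to0,$$

*where $\Pi$ is a polynomial with $\Pi(0)=0$. Let $m$ range over a compact subset of $(-3/4,1/4)$, and let $t_*(m)$ be the attracting fixed point of $t^2+m$.*

*For large $n$ there is a saddle tending to $(t_*,0)$, with stable multiplier tending to $2t_*$. Its unstable manifold contains, over any bounded range of $\zeta$, a graph tending to*

$$t=t_*(m)(1+2\kappa\zeta)+\Pi(\zeta).\tag{4}$$

*Its stable set contains a graph tending to $\zeta=0$ over any compact interval in the basin of $t_*$. Convergence includes derivatives in all variables.*

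*Proof.* The fixed point is given by the implicit function theorem. Its multipliers $\nu$ solve

$$(\nu-\partial_tp_n)(1-\nu\,\partial_{\bar\zeta}q_n)=\nu\,\partial_{\bar\zeta}p_n\,\partial_tq_n .$$

One root tends to $2t_*$ and the other to infinity.

Consider the equations $t_{i+1}=p_n(t_i,\zeta_{i+1},m)$ and $\zeta_i=q_n(t_i,\zeta_{i+1},m)$. Take either backward sequences with $\zeta_0$ prescribed, or forward sequences with $t_0$ prescribed. In the limit their solutions give the stated graphs. The linearized limit equations are invertible in $\ell^\infty$, because $|2t_*|<1$. The implicit function theorem gives nearby solutions for large $n$. Their tails stay near the saddle and hence converge to it. ∎

Consider now $F=\sigma T^{n+k+2}$, with $k$ even, along the following route. It applies $G$, then $n$ steps from near $O$ to near $P$, then $k$ steps from near $P$ to near $(1/2,0)$. Put

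$$\theta=(7/8)^k,\qquad\delta=4^{-n}2^{-k},\qquad\varepsilon=4^{-n}\hat\varepsilon,\quad|\hat\varepsilon|\le1 .$$

We let $n,k\to\infty$ with $4^{-n}\theta^{-2}$ tending to a positive limit. Any such limit is possible, since $\log(8/7)/\log4$ is irrational. Note that $a^n\sim4^n$, $\alpha^k\sim2^k$ and $\beta^k\sim(7/4)^k$.

At $\lambda=1$, the chart at $P$ on the axis is $x=\sin^2(\pi/3+\xi)$. It extends regularly to $(1/2,0)$, where $\xi=-\pi/12$. A nearby point $(\bar s,\bar h)$ therefore has $P$-coordinates $(\xi_*,\bar h\eta_*)$, where $\xi_*,\eta_*$ are analytic, $\partial_s\xi_*\ne0$ and $\eta_*\ne0$.

Let $\Theta$ be the change from $P$-coordinates to linear coordinates. By (3), the relation $F(s,h)=(\bar s,\bar h)$ reads

$$h=a^{-n}\Theta_1(\xi,\eta),\qquad a^ns^2=D(\xi,\eta),\qquad(\xi,\eta)=(\alpha^{-k}\xi_*,\ \beta^{-k}\bar h\eta_*),\tag{5}$$

where

$$D=\Theta_2-a^n\chi(a^{-n}\Theta_1,\varepsilon)\longrightarrow\Theta_2-\tfrac65\Theta_1+4\hat\varepsilon .$$

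Both partial derivatives of this limit at the origin are nonzero. For $\partial_\xi$ this is clear. The vanishing of $\partial_\eta$ would mean that $D\Phi(X_P,0)$ sends $w=5/6$ to the weak eigendirection of $P$. That direction is $w=-3/20$, which Lemma 3 excludes.

Let $h_0(\lambda)$ solve the first equation of (5) with $\bar s=0$ and $\bar h=h=h_0$. Let $\mu(\lambda)$ be the corresponding value of $a^{-n}D$. Then

$$4^nh_0\to X_P,\qquad4^n\mu\to4\hat\varepsilon-\tfrac65X_P .$$

So $\mu$ can serve as the parameter, and it vanishes at $\varepsilon\sim\frac3{10}X_P4^{-n}$.

In the coordinates $(s,g)$, with $g=(h-h_0)/\theta$, the equations (5) become

$$\theta g=\delta\,\mathcal A(\bar s,\bar g),\qquad s^2=\mu+\delta\,\mathcal B(\bar s,\bar g).$$

The functions $\mathcal A,\mathcal B$ vanish at the origin. They converge on a fixed complex polydisc, uniformly in complex $\hat\varepsilon$, to limits that do not depend on $\hat\varepsilon$ or on the sequence $(n,k)$. The linear part of the limit of $\mathcal B$ is $b_1(\bar s+b\bar g)$, with $b_1b\ne0$. Set

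$$t=\frac{\mathcal B(s,g)}{b_1^2\delta},\qquad\zeta=\frac g\theta,\qquad m=-\frac{\mu}{b_1^2\delta^2}.$$

For bounded $\bar t$ and $\bar\zeta$ we have $\bar s=-b\theta\bar\zeta+o(\theta)$. The first equation then gives $g=\delta(\text{const}\cdot\bar\zeta+o(1))$. Therefore, for a constant $\kappa$,

$$\zeta=O(\delta/\theta),\qquad\frac s{b_1\delta}=t+\kappa\bar\zeta+o(1),\qquad\bar t=\Big(\frac s{b_1\delta}\Big)^2+m.\tag{6}$$

Lemma 5 applies. For $m$ in a compact interval $M\subset(-3/4,0)$, it gives a saddle $S$ of $F$ with stable multiplier $\nu\in(-1,0)$. The corresponding window of $\lambda$ has length $O(\delta^2)$.

By (6), the image $LC$ of the critical curve is the line $t=m$. It crosses $W^s(S)$ transversally at a point $F(H_0)$, where $H_0$ is critical and has $h>0$. Under $t^2+m$, the orbit of $m$ stays negative and tends to $t_*$ without reaching it. Thus the orbit of $F(H_0)$ is regular and never equals $S$.

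## 4.5 The Unstable Manifold Reaches the Origin

**Proposition 6.** *For suitable $M$ and suitable arbitrarily large $n,k$, the manifold $W^u(S)$ hits $O$ at some parameter $\lambda_1$ of the window.*

*Proof.* Put $r_0=\delta/\theta$. Then $r_0\asymp\varepsilon\beta^{-k}$ and $\delta^2\asymp\varepsilon r_0^2$.

**Step 1: a moving arc.** Let $\varepsilon/\theta^2\to\tau$. On $W^u(S)$ we have $h=h_0+\theta^2\zeta$ and $s=-b\theta\zeta+o(\theta)$. Hence

$$a^nG\longrightarrow\frac{3X_P}{10\tau}\Big(\zeta+\frac{10}3\tau,\ b^2\zeta^2+\frac65\zeta\Big).$$

This curve crosses the second axis transversally at $\zeta_0=-10\tau/3$, at height $X_P(\frac{10}3b^2\tau-\frac65)$. Choose $\tau$ so that the height is $X_P$ or $4X_P$. At least one of these two choices gives $1+2\kappa\zeta_0\ne0$, and we take it. Choose $M$ so that $t_*(m)+\kappa\zeta_0\ne0$ on $M$. By (6), the backward orbits of the points with $\zeta$ near $\zeta_0$ are then regular.

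By (4), at fixed $h$,

$$\partial_ms=b_1\delta\,\big(t_*'(m)(1+2\kappa\zeta)+o(1)\big).$$

The dependence of the charts on $\lambda$ contributes only $O(\delta^2/\varepsilon)$, by Cauchy's estimate in $\hat\varepsilon$. Thus $|\partial_m(a^nG_2)|\asymp\theta\delta/\varepsilon\asymp r_0$.

Up to $\sigma$, an iterate of the arc is therefore a graph $\xi=\varphi(\eta,m)$ near $P$. It has bounded slope, $\varphi(0,m)\to0$ and $|\partial_m\varphi|\asymp r_0$. A fixed number $i$ of further iterates multiplies the slope by $(\alpha/\beta)^i$ and the horizontal speed by $\alpha^i$. The normal speed becomes at least a constant times $\beta^ir_0$.

So, for any prescribed large $A$, we obtain a rectangle $\mathcal R$ of points $(z,\lambda)$ near $P$. It is parametrized by $m\in M$ and by $\eta$ in a fixed short interval around $0$. Its two sides $m\in\partial M$ are at distance at least $Ar_0$, and every pair of its points satisfies

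$$|\Delta\lambda|\le\varepsilon r_0|\Delta z|.\tag{7}$$

Distances and diameters always refer to $z$.

**Step 2: a continuum of trapped orbits.** The points of $\mathcal R$ whose orbits leave $\overline\Sigma$ form an open set containing the bottom edge. Those whose orbits enter $\mathcal T$ without leaving $\overline\Sigma$ form an open set containing the top edge. The two sets are disjoint, by Lemma 2.

Their complement separates top from bottom, so it contains a continuum $\Gamma$ joining the two sides. Thus $\operatorname{diam}\Gamma\ge Ar_0$. By Lemma 2, all orbits starting in $\Gamma$ stay in $\overline\Sigma\cap\mathcal C$. The two cones meet only at $O$. Hence an iterate of a subcontinuum either contains $O$ or lies in one cone, which we take to be the horizontal one by applying $\sigma$.

We shall enlarge the diameter in rounds. Each round starts with a continuum satisfying (7), of diameter at least $Ar_0$, with $x$ in

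$$I_0=[1/20,1/4]\cup[0.7,0.8].$$

Fix a small $\rho$, the large $A$, and then a much smaller $r_1>0$. Finally let $\varepsilon\to0$. The constants $c,C$ below do not depend on $\rho$ or $A$. We stop as soon as the diameter reaches $r_1$.

Each map used in a round is one step of $T$, or $G$, or $O(|\log\varepsilon|)$ steps in a linearizing chart. Varying $\lambda$ changes it by $O(|\Delta\lambda\log\varepsilon|)$. We shall see that distances never fall below $cr_0$ times their value at the start of the round. By (7), these errors are negligible.

**Step 3: away from the fold.** For $\lambda=1$ and $y=0$, put

$$\phi(x)=\sqrt{x(1-x)},\qquad\psi(x)=\frac{\phi(x')}{(4-3x)(4-3x')},\qquad\|(dx,dy)\|_x=\frac{|dx|}{\phi(x)}+\frac{4|dy|}{\psi(x)}.$$

We have $\phi(x')=2|1-2x|\phi(x)$ and $\psi(x)\le\phi(x')$. With $q=|1-2x'|$,

$$\frac{\psi(x')}{\psi(x)}=(4-3x)\frac{2q}{1+3q^2}\le\frac{4-3x}{\sqrt3}.$$

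Consequently

$$\|DT(dx,dy)\|_{x'}\ge\frac{2|dx|}{\phi(x)}+\Big(4\sqrt3-\frac34\Big)\frac{|dy|}{\psi(x)}\ge\frac32\|(dx,dy)\|_x .$$

While the continuum avoids $|u|\le\rho$, its $x$-coordinates stay in a compact subset of $(0,1)\setminus\{1/2\}$ that depends only on $\rho$. By continuity, each step between such positions expands distances in this norm by at least $1.4$. So either the diameter reaches $r_1$, or the continuum arrives in $|u|\le2\rho$.

At the start, and one step before arrival, the norm is comparable to the Euclidean norm with absolute constants. The last step is uniformly regular. Thus, on arrival, all distances have been multiplied by at least $c$.

**Step 4: through the fold.** Let $r\ge cAr_0$ be the diameter on arrival, and let $d$ be the maximum of $|s|$ on the continuum.

We first examine a trapped point with $|s|\le\varepsilon^{3/4}$. The inequality $G_1\le C\varepsilon G_2$ would make $G_2$ negative, by (3). So the point goes to the other cone, and $0\le G_2\le C\varepsilon G_1$. It follows that $h\sim\frac{10}3\varepsilon$, and $a^nG$ is close to $P$.

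Let $(\xi,\eta)$ be the $P$-coordinates of $a^nG$. Let $j\le k$ be maximal with $\alpha^j|\xi|\le\xi_0$, for a small absolute constant $\xi_0$. The orbit stays in $\mathcal C$, so

$$|\eta|\le C\varepsilon\beta^{-j}\le C(\varepsilon/\theta)\alpha^{-j}=o(\alpha^{-j}).$$

We also have $a^ns^2=D(\xi,\eta)$, with $D(0,0)=O(\alpha^{-k})$ and $\partial_\xi D$ bounded away from zero. Hence either $j\ge k-C$ or $s^2\ge c\varepsilon\alpha^{-j}$. Since $\beta^2>\alpha$, this gives

$$\beta^j\ge c\,\varepsilon/r_0\qquad\text{or}\qquad\beta^j|s|\ge c\,\varepsilon^{1/2}.\tag{8}$$

In both cases $G_2\le C\varepsilon^2\beta^{-j}\le C\varepsilon(|s|+r_0)$.

If $d\le\varepsilon^{3/4}$, this bound and (3) show that $h$ varies by $o(d+r_0)$ on the continuum. If $d>\varepsilon^{3/4}$, then $h=O(\varepsilon)=o(d)$. In either case $d\ge cr$.

There is therefore a subcontinuum $\Gamma'$ of diameter at least $cr$ on which $s$ has one sign and $|s|\ge d/2$. By (3), $G$ is regular on $\Gamma'$ and multiplies distances by at least $cd$. There are two cases.

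- **$d>\varepsilon^{3/4}$.** If $G(\Gamma')$ contains $O$, we stop. Otherwise we multiply by $a$ for as long as the set stays within distance $1/4$ of $O$. Since $|G|\le C(d^2+\varepsilon)$, the total gain is at least
$$\frac{cd}{d^2+\varepsilon}\ge c\min(\rho^{-1},\varepsilon^{-1/4}).$$
- **$d\le\varepsilon^{3/4}$.** We apply $a^nG$ and then $j$ steps near $P$, where $j$ is the minimum over $\Gamma'$ of the number defined above. The total gain is at least $cd\beta^j/\varepsilon$. By (8), this is at least $c\min(A,\varepsilon^{-1/2})$.

In both cases the new continuum has diameter at least $r_1$ or lies over $I_0$. For $A$ and $1/\rho$ large, a complete round at least doubles the diameter and expands all distances, so it preserves (7). After finitely many rounds we have reached $O$ or diameter $r_1$.

**Step 5: the hit.** Suppose the diameter is at least $r_1$. The continuum lies within $O(\varepsilon)$ of the axis. Preimages of $1/2$ under $4x(1-x)$ are dense, and their orbits are regular until they reach $1/2$. So a bounded number of uniformly regular steps takes a subcontinuum to one that joins $u=0$ to $|u|=\rho'$, for a fixed small $\rho'>0$.

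By Step 4, $G$ sends a point with $u=0$ into one cone. By (3), it sends a point with $|u|=\rho'$ into the other. The image therefore contains $O$.

In every case we have found a point of $\mathcal R$ whose orbit reaches $O$. Its last passage through the fold has $h=0$ and $s^2\sim4\varepsilon$, so the whole orbit is regular.

The distance estimates hold in neighbourhoods of the chosen subcontinua, and so they apply to the tangent vectors of $\mathcal R$. Just before the last passage, each nonzero tangent vector satisfies $|d\lambda|=O(\varepsilon r_0)|dz|$. Its image has length at least $c\sqrt\varepsilon\,|dz|-C|d\lambda|>0$. Thus the map from $\mathcal R$ to the plane is a local diffeomorphism at this point, and we have a hit. ∎

Fix such $n$ and $k$. The map $F$ is now fixed, and the letter $n$ is free again. The remaining constructions use linear coordinates.

## 4.6 A Blender

Area-contracting saddles will appear only in very short parameter windows. To obtain a hit inside such a window, we build a repelling set that certain arcs cannot avoid.

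**Lemma 7.** *Arbitrarily near $\lambda_1$ there is a parameter $\lambda_2$ at which $W^u(S)$ hits $O$ with a direction $v$ that is neither tangent to the critical curve at $H_0$ nor in $\ker DF(H_0)$. Moreover, there are a segment $\Delta$ through $H_0$ of direction $v$, numbers $j$ and $M_0$, and compact sets $\mathcal K_\lambda$ for $\lambda$ near $\lambda_2$, with these properties.*

(a) *Every point of $\mathcal K_\lambda$ is a limit of regular preimages of $O$. These continue over a fixed neighbourhood of $\lambda_2$, with speed at most $M_0$.*

(b) *If $\gamma$ is $C^1$-close to $\Delta$, then for every $r$ the set $F^j(\gamma)\cap\mathcal K_\lambda$ contains $r$ infinite subsets at mutual distances at least $d_r>0$. The number $d_r$ does not depend on $\gamma$ or $\lambda$.*

*Proof.* Choose a direction $v_0$ different from the two excluded ones, from the stable direction at $S$, and from the direction of the vector $S$. Lemma 4 gives parameters $\lambda_2\to\lambda_1$, $\lambda_2\ne\lambda_1$, with hit directions $v\to v_0$. Let $\ell$ be a unit linear form with kernel $v$.

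Parametrize the local stable manifold by $\gamma^s$, with $F\gamma^s(\xi)=\gamma^s(\nu\xi)$. Write a late iterate of $H_0$ as $F^j(H_0)=\gamma^s(\xi_1)$, and let $I$ be the interval between $\xi_1/2$ and $2\xi_1$. Let $B$ be a small ball around $(\pi^2/16,0)$ with $S$ and $Z_+$ in its interior.

For small $\xi_1$, the function $\ell\circ\gamma^s$ is strictly monotone on $I$ and close to $\ell(S)\ne0$. For $\varrho$ near $I/\ell(S)$, the maps

$$z\longmapsto\gamma^s(\varrho\,\ell(z))\tag{9}$$

are strong contractions of $B$ into itself. Any sufficiently dense set of values of $\varrho$ contains finitely many $\varrho_i$ with the following covering property:

$$\text{for each }\xi\in I,\text{ some }\xi/\varrho_i\text{ lies in a fixed compact subset of }\operatorname{int}\ell(\gamma^s(I)).\tag{10}$$

The required relative density is uniform as $\lambda_2\to\lambda_1$.

We now realize (9) by inverse branches. A smooth planar saddle is $C^1$-linearizable [16]. So at $\lambda_2$ we may take coordinates $(\xi,\eta)$ along the local stable manifold, extending the parameter $\xi$, in which $F=(\nu\xi,\Lambda\eta)$. The hit gives a regular iterate $E$ of $T$ from a point $(0,\eta_0)$, $\eta_0\ne0$, to $O$. Its inverse has the form

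$$E^{-1}(z)=\big(b_0\ell(z)+o(|z|),\ \eta_0+O(|z|)\big),\qquad b_0\ne0 .$$

If $l,n\to\infty$ and $b_0\nu^{-l}a^{-n}\to\varrho$, the inverse branches $F^{-l}E^{-1}(a^{-n}z)$ converge to (9) in $C^1(B)$.

Since $\nu<0$, both signs of $\varrho$ occur. If $\log|\nu|/\log a$ is irrational, all values occur. If it is rational with denominator $q$, the relative gaps are $O(1/q)$. This ratio is analytic in $\lambda$. It is not constant, because $\nu$ is close to $2t_*(m)$. It therefore takes infinitely many values, in a bounded set, along our sequence of parameters. We can thus fix $\lambda_2$ so that (10) holds with realizable values $\varrho_i$.

Let $\mathcal G$ be the class of $C^1$ graphs $\xi=\varphi(\eta)$, $|\eta|\le\eta_1$, with $\varphi(0)\in I$ and $|\varphi'|\le K_0$. Choose $K_0$ large and $\eta_1$ small so that two conditions hold.

- The level lines of $\ell$ through $\gamma^s(I)$ are such graphs, with slope below $K_0/2$.
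- For every arc $\gamma$ close to a short segment $\Delta$ as in the statement, $F^j(\gamma)$ contains a graph of $\mathcal G$.

The second condition is possible because the image of $DF(H_0)$ is tangent to $LC$, which is transverse to $W^s(S)$.

For each $\varrho_i$, take two inverse branches very close to (9). Give them very different values of $l$, so that their images are disjoint. The inverse image of a graph of $\mathcal G$ under either branch is given by a $C^1$-small perturbation of the equation $\varrho_i\ell(z)=\varphi(0)$. By (10), every graph of $\mathcal G$ therefore contains two disjoint subarcs whose forward images again belong to $\mathcal G$. This property persists for $\lambda$ near $\lambda_2$.

Let $\mathcal K_\lambda$ be the limit set of these finitely many contractions. Repeating the binary choice proves (b). The images of $Z_+$ under their finite compositions are regular preimages of $O$ and accumulate on all of $\mathcal K_\lambda$. Their speeds are bounded by a geometric series. This proves (a). ∎

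## 4.7 An Area-Contracting Saddle and Its Tangency

**A critical orbit reaching $O$.** The curve $LC$ crosses $W^s(S)$ transversally along a regular orbit. By the inclination lemma with parameters [8], its iterates approach $W^u(S)$ in $C^1$, jointly in the arc and in $\lambda$.

So $LC$ hits $O$ at a parameter $\lambda_3$ arbitrarily near $\lambda_2$, with direction $v'$ arbitrarily near $v$. The hit point is $F(H)$, for a critical point $H$ arbitrarily near $H_0$. Using an even number of applications of $F$, we obtain an iterate $\hat G$ of $T$ with $\hat G(H)=O$. It is the fold (3) followed by a local diffeomorphism.

The derivative $D\hat G(H)$ has image $v'$ and kernel $e\ne v'$. Use coordinates $(\xi,\eta)$ in the basis $(e,v')$, and write $H=(\xi_H,\eta_H)$. Solve $\hat G_2=w$ for $\eta$, and write $\hat G_1=\mathcal M(\xi,w,\lambda)$. At $(\xi_H,0,\lambda_3)$,

$$\mathcal M=\mathcal M_\xi=\mathcal M_w=0,\qquad\mathcal M_{\xi\xi}\ne0,\qquad\mathcal M_\lambda\ne0 .$$

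The last two conditions express the fold and the hit.

The return map $a^n\hat G$ satisfies $\bar\xi=a^n\mathcal M(\xi,a^{-n}\bar\eta,\lambda)$. The implicit function theorem gives $(\xi_n,\lambda^{(n)})$ solving

$$\mathcal M_\xi=0,\qquad\mathcal M=a^{-n}\xi,\qquad w=a^{-n}\eta_H .$$

Put $L=(4\lambda^{(n)})^n$. This solution is within $O(1/L)$ of $(\xi_H,\lambda_3)$, so $L\mathcal M_w$ is bounded there. Pass to a subsequence on which it converges, and substitute

$$\xi=\xi_n+t/L,\qquad\eta=\eta_H+\zeta,\qquad\lambda=\lambda^{(n)}+m/L^2 .$$

Taylor's formula gives $\zeta=O(1/L)$ and

$$\bar t=\tfrac12\mathcal M_{\xi\xi}t^2+\mathcal M_{\xi w}t\bar\zeta+\tfrac12\mathcal M_{ww}\bar\zeta^2+L\mathcal M_w\bar\zeta+\mathcal M_\lambda m+o(1).$$

After rescaling $t$ and $m$, Lemma 5 applies, with a new constant $\kappa$. It gives a periodic saddle $Q$ of $T$ that tends to $H$. Since $H$ has $h>0$, positivity places the orbit of $Q$ in $\Sigma$.

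The stable multiplier of $Q$ changes sign near $m=0$. Just beside one of its zeros there is a parameter $\lambda_4$ at which the product of the multipliers has modulus strictly between 0 and 1.

**A hit for $W^u(Q)$.** By (4), $W^u(Q)$ contains an arc tending to a segment through $H$ of direction $v'$. This segment is close to $\Delta$. The normal speed of the arc with respect to $\lambda$ is a nonzero constant times $L(1+2\kappa\zeta+o(1))$.

On the limit segment, only finitely many points are zeros of $1+2\kappa\zeta$ or critical points of $F^j$. By Lemma 7(b), the arc has infinitely many points that are mapped into $\mathcal K_{\lambda_4}$ and stay a fixed distance from these exceptions. At their images, the normal speed exceeds $2M_0$ when $n$ is large.

The Jacobian does not vanish along the orbit of $Q$. By analyticity, only finitely many points of the arc have a nonregular backward orbit, so we can choose one of our points with a regular backward orbit. By Lemma 7(a), the moving arc crosses a regular preimage of $O$ with nonzero relative speed, arbitrarily near that point and parameter. Thus $W^u(Q)$ hits $O$ at a parameter $\lambda_5$ where $Q$ still contracts area.

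**A curved stable arc.** At $\lambda_5$, the set $W^s(Q)$ contains an arc with nonzero curvature in linear coordinates, whose forward orbits are regular and never land on the orbit of $Q$. This is clear if the local stable manifold is not straight.

If it is straight, pull back a piece not containing $Q$ by a high power of $a$, and then by $T^2$ near $Z_+$ or $\sigma Z_+$. For one of these two choices the result is, up to $\sigma$, an arc of a level curve of

$$s^2+\chi(h,\varepsilon)+\varkappa h,\qquad|\varkappa|\le1 .$$

At $\varepsilon=0$, the level curve through $s=h=0$ has a quadratic tangency with the axis, since $6/5+\varkappa\ge1/5$. The axis is straight in linear coordinates. So the pulled-back arc has nonzero curvature for small $\varepsilon$, uniformly in $\varkappa$.

**The tangency.** The tangent directions of this stable arc fill an interval. By Lemma 4, $W^u(Q)$ hits $O$ with a direction inside that interval, at infinitely many parameters tending to $\lambda_5$.

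The ratio of the logarithms of the moduli of the multipliers of $Q$ is analytic. It is not constant, since it is unbounded near the zero of the stable multiplier. We may therefore choose one of these parameters with no resonances up to any prescribed order.

Now magnify this hit by (2). The unstable arcs converge to parallel lines moving with nonzero speed, while the curved stable arc becomes stationary. One of the lines is tangent to that arc. The implicit function theorem gives, at a nearby parameter, a quadratic homoclinic tangency of $Q$ that unfolds generically.

The tangency orbit is regular, does not meet the orbit of $Q$, and lies in $\Sigma$ by positivity. So $T$ is injective on its closure, and is a diffeomorphism from a neighbourhood of that closure onto its image. The tangency theorem applies inside $\Sigma$. Since $\lambda_1$ can be taken arbitrarily close to 1, part (vi) follows. ∎

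# 5. CONCLUSIONS

The value λ = 1 separates two very different regimes of the competition model. Up to this value the two species always synchronize, and the numerical description in [1] is exact. Beyond it there is always chaos with both species present, and the number of attractors is unbounded on every interval $(1,1+\varepsilon_0)$. The single-attractor description of the range 0.9811 < λ < 1.1743 therefore has to be amended.

Part (iv) indicates why the additional attractors are hard to observe. On them, the rarer species never exceeds 40(λ−1) times the dominant one, although the two exchange roles again and again. The proof gives neither explicit parameter values for these attractors nor the sizes of their basins, and those questions remain open.

## References

[1] R. López-Ruiz, D. Fournier-Prunaret, Periodic and chaotic events in a discrete model of logistic type for the competitive interaction of two species, arXiv:nlin/0504028.

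[2] D. Fournier-Prunaret, R. López-Ruiz, Fractal basins and boundaries in 2D maps inspired in discrete population models, arXiv:1006.3661.

[3] A. Bosisio, A. Naimzada, M. Pireddu, Proving chaos for a system of coupled logistic maps: a topological approach, *Chaos* 34 (2024).

[4] F. R. Marotto, Snap-back repellers imply chaos in $\mathbb R^n$, *J. Math. Anal. Appl.* 63 (1978).

[5] A. Artigue, Low dimensional bifurcations of snap-back repellors, arXiv:1309.3780.

[6] S. Newhouse, The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms, *Publ. Math. IHÉS* 50 (1979).

[7] C. Robinson, Bifurcation to infinitely many sinks, *Comm. Math. Phys.* 90 (1983).

[8] J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.

[9] L. Mora, M. Viana, Abundance of strange attractors, *Acta Math.* 171 (1993).

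[10] C. Bonatti, L. J. Díaz, Persistent nonhyperbolic transitive diffeomorphisms, *Ann. of Math.* 143 (1996).

[11] P. Berger, S. Crovisier, E. Pujals, Germ-typicality of the coexistence of infinitely many sinks, arXiv:2103.16697.

[12] D. Li, D. Turaev, Persistence of heterodimensional cycles, arXiv:2105.03739.

[13] M. W. Hirsch, H. L. Smith, X.-Q. Zhao, Chain transitivity, attractivity, and strong repellors for semidynamical systems, *J. Dynam. Differential Equations* 13 (2001).

[14] D. Singer, Stable orbits and bifurcation of maps of the interval, *SIAM J. Appl. Math.* 35 (1978).

[15] V. Bergelson, M. Misiurewicz, S. Senti, Affine actions of a free semigroup on the real line, *Ergodic Theory Dynam. Systems* 26 (2006).

[16] P. Hartman, On local homeomorphisms of Euclidean spaces, *Bol. Soc. Mat. Mexicana* 5 (1960).
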